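\documentclass{jpsj2}
\usepackage{bm,amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\DD}{\mathcal{D}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\noindent\textit{Proof.} }{\hfill$\square$\medskip}

\title{Statistical Mechanics of On-line Ensemble Teacher Learning beyond the Hebbian Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}

\abst{
In ensemble teacher learning, a student infers a true teacher from the outputs of $K$ imperfect teachers, without being told which of them labeled each example. Hara and Miyoshi found that a margin lets the perceptron rule benefit from the ensemble, and that the benefit is largest in the Hebbian limit. There the residual generalization error is of order $K^{-1/2}$. We prove that no rotationally symmetric rule can pass this limit. We then construct, in the same model with independently generated teachers, a one-pass rule whose residual error is of order $K^{-1/4}(1-R^2)^{K/4}$, where $R$ is the direction cosine between an ensemble teacher and the true teacher. This exponentially small value is exactly the Bayes-optimal one. We also prove two lower bounds that hold for all students, including batch learners. They show that the rule leaves the Hebbian plateau at the earliest possible order of time, $t\asymp K^2$, and that its late-time correction $K/t$ is optimal in both $K$ and $t$.}

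\kword{ensemble teacher learning, Hebbian learning rule, on-line learning, Bayes-optimal learning, specialization, generalization error}

\begin{document}
\maketitle

\section{Introduction}

Ensemble teacher learning, introduced by Miyoshi and Okada\cite{MO}, asks how close a student can come to a true teacher that it never observes. Every example is labeled by one of $K$ ensemble teachers, each an imperfect version of the true teacher. For nonlinear perceptrons, Utsumi et al.\cite{UMO} showed that the Hebbian rule ends at the centroid of the ensemble, whereas the perceptron rule gains nothing from a large $K$ in the long run. Hara and Miyoshi\cite{HM} connected the two rules by a margin $\kappa$. Their numerical solutions of the order parameter equations show that the effect of the ensemble appears for $\kappa>0$ and is strongest for the Hebbian rule. To our knowledge, the Hebbian error, of order $K^{-1/2}$, is the smallest residual error that has been obtained in this model.

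The same data are studied in statistics as a mixture of linear classifiers. Sun et al.\cite{SIM} estimated the span of the components for smooth output functions. Their error is of order $\sqrt{N/n}$ for $n$ examples in $N$ dimensions, with an unspecified dependence on $K$. Chen et al.\cite{CDV} recovered the components of general separated mixtures from a number of examples that is polynomial in $N$ for fixed $K$, and Diakonikolas et al.\cite{DKS} gave worst-case statistical query lower bounds. Thresholds for weak recovery of the span are known for general multi-index models\cite{KZM,Def,KMP}. Aouad et al.\cite{AEF} estimated the mean direction of a population of classifiers, which here is again the centroid. These works do not address how well the true teacher behind the mixture can be learned.

In this paper, we first show that the Hebbian limit binds every rule that treats all directions of the input space alike. Next, we construct a rule that separates the ensemble teachers, sharpens its estimates of them, and combines them coordinate by coordinate. At time $t=n/N\ge K^{5/2}$, its generalization error is
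\begin{equation}
\epsilon_g\asymp K^{-1/4}(1-R^2)^{K/4}+\frac{K}{t}
\end{equation}
for large $K$, compared with $K^{-1/2}$ for the Hebbian rule. Finally, we prove that neither term can be improved, and that no student can gain appreciably on the Hebbian limit before a time of order $K^2$. The derivations use neither replicas nor an assumption of self-averaging.

\section{Model}

We consider a true teacher $\bm A$, ensemble teachers $\bm B_1,\dots,\bm B_K$ with $K\ge2$, and a student $\bm J$. All are simple perceptrons with $N$ inputs. As in refs.~\citen{UMO,HM}, the $A_i$ are independent standard Gaussian variables and
\begin{equation}
B_{ki}=s_{ki}A_i,\qquad s_{ki}=\pm1,
\end{equation}
with signs independent of $\bm A$. We take the signs to be mutually independent with mean $R\in(0,1)$. This is the independently generated ensemble of ref.~\citen{UMO}, for which $R_B=R$ and $q=R^2$. Other ensembles are treated in Corollary~\ref{cor}.

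Let $B$ be the $N\times K$ matrix with columns $\bm B_k$, and put $b=B/\sqrt N$, with columns $\bm b_k$. As $N\to\infty$,
\begin{equation}
b^Tb\to G=(1-q)I+q\bm 1\bm 1^T,\qquad
\Big\|\frac1K\sum_k\bm b_k\Big\|^2\to Q=q+\frac{1-q}{K}.
\end{equation}

An example is a pair $(\bm x,g)$. The input $\bm x$ is standard Gaussian, its scale being irrelevant. The label is $g=\sgn(\bm B_k\cdot\bm x)$, where $k$ is drawn uniformly for each example and is hidden. The data $\DD$ at time $t$ consist of $n=\lfloor tN\rfloor$ independent examples. A student is any possibly randomized map from $\DD$ to $\bm J\ne0$, and it may depend on $R$ and $K$.

The limit $N\to\infty$ is always taken at fixed $t$ and $K$. The letters $c$ and $C$ denote positive constants that depend only on $R$ and may change from line to line, and $\asymp$ means equality up to such constants. We write $o_P(1)$ for a term whose norm tends to zero in probability. The standard Gaussian density and distribution function are $\varphi$ and $\Phi$, and $\mathrm H=1-\Phi$.

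The generalization error is $\epsilon_g=\pi^{-1}\arccos R_J$, where $R_J$ is the direction cosine between $\bm J$ and $\bm A$. We measure a student by
\begin{equation}
D=1-\Big(\limsup_{N\to\infty}\E R_J\Big)_+^2 .
\end{equation}
If $R_J$ converges in probability to a positive constant, then $D=\sin^2(\pi\epsilon_g)$ in the limit. We write $\mmse(\cdot|\cdot)$ for the minimum mean square error, taken per coordinate for vectors. Since $\|\bm A\|/\sqrt N\to1$ in $L^2$, we have $\E R_J\le N^{-1/2}\E\|\E[\bm A|\DD]\|+o(1)$. Hence every student obeys
\begin{equation}
D\ge\liminf_{N\to\infty}\mmse(\bm A|\DD).\label{basic}
\end{equation}

\subsection{Ensemble teacher learning through isotropic rules}

The Hebbian rule started from $\bm J=0$ gives\cite{UMO} $R_J^2=q/(Q+\pi/2t)$. Its residual error is therefore
\begin{equation}
D_{\rm H}=1-\frac qQ=\frac{1-q}{1+(K-1)q}\asymp\frac1K.\label{DH}
\end{equation}

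We call a student \emph{isotropic} if, for every orthogonal matrix $O$, replacing all inputs $\bm x$ by $O\bm x$ replaces the law of $\bm J$ by that of $O\bm J$. The rule of ref.~\citen{HM} is isotropic for any schedule of margins and step sizes. So is any rule $\bm J\to\bm J+f(\bm J\cdot\bm x,g,\|\bm J\|,t)\bm x$ with Gaussian initial weights. The next argument follows known lower bounds for rotation-invariant learners\cite{Ng,GYWB}.

\begin{proposition}\label{iso}
Every isotropic student has $D\ge D_{\rm H}$ at every time.
\end{proposition}

\begin{pf}
Given $(\bm A,B)$, the law of $\DD$ depends only on $B$. It is unchanged by any $O$ that fixes all $\bm B_k$. Thus $\E[\bm J/\|\bm J\|\,|\,\bm A,B]$ lies in the span of the $\bm B_k$, and its norm is at most one. Hence $\E[R_J|\bm A,B]$ is at most the cosine between $\bm A$ and this span. The square of that cosine tends to $R^2\bm 1^TG^{-1}\bm 1=q/Q$.
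\end{pf}

\subsection{Information contained in the ensemble}

Let $(a,B_1,\dots,B_K)$ denote the weights at a single site, with $B_k=s_ka$. Put $S=\sum_ks_k$, $T=\sum_k\sgn B_k$, and $\beta=\operatorname{artanh}R$. The $B_k$ reveal $|a|$, and each $\sgn B_k$ is an independent vote on $\sgn a$. Bayes' formula gives
\begin{equation}
a^*=\E[a|B_1,\dots,B_K]=|a|\tanh\beta T=a\tanh\beta S.\label{astar}
\end{equation}
A pattern of votes with sum $T$ has probability $2^{-K}(1-q)^{K/2}\cosh\beta T$. Therefore
\begin{equation}
D_\infty=\E(a-a^*)^2=\frac{(1-q)^{K/2}}{2^K}\sum_{j=0}^K\binom Kj\frac1{\cosh\beta(K-2j)}\asymp\frac{(1-q)^{K/2}}{\sqrt K}.\label{Dinf}
\end{equation}
The last estimate holds because the largest binomial probability is of order $K^{-1/2}$ and $1/\cosh$ is summable.

The value $D_{\rm H}$ is the error of the best linear estimate of $a$, so $D_\infty\le D_{\rm H}$. The inequality is strict for $K\ge3$, because eq.~(\ref{astar}) is then nonlinear. Let $\bm A^*$ be the vector obtained by applying eq.~(\ref{astar}) at every site. The data depend on $\bm A$ only through $B$, so
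\begin{equation}
\mmse(\bm A|\DD)=D_\infty+\mmse(\bm A^*|\DD).\label{pyth}
\end{equation}

\section{Theory of Proposed Ensemble Teacher Learning}

To make use of eq.~(\ref{astar}), the student must estimate the individual teachers from unattributed labels. Our rule does this in stages. In each stage, it accumulates a sum over fresh examples and discards each example after use.

\subsection{Noisy copies of the ensemble}

We call an $N\times K$ matrix $W$ a \emph{$\delta$-copy} if, after a possibly data-dependent relabeling of the teachers,
\begin{equation}
N^{-1/2}(W-B-\delta\Gamma)=o_P(1).
\end{equation}
Here, $\Gamma$ has independent standard Gaussian entries and is independent of the true teacher and the originally labeled ensemble.

The law of large numbers holds for each of the $K!$ labelings, with the same limit. Hence the empirical law of the rows of $(\bm A,B,W)$ converges, together with its second moments, to the single-site law with
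\begin{equation}
W_k=B_k+\delta z_k,
\end{equation}
where the $z_k$ are independent standard Gaussian variables. Site averages of continuous functions of at most quadratic growth therefore converge in probability.

We use the single-site posterior means $f_0(W)=\E[a|W]$ and $f_k(W)=\E[B_k|W]$. Each is a ratio of one-dimensional integrals over $a$. They are continuous and grow at most linearly, since $\E[a|W,s]=\sum_ks_kW_k/(K+\delta^2)$. Appendix A proves the following bounds.

\begin{lemma}\label{scalar}
For $0<\delta\le1$,
\begin{align}
\E(B_k-f_k(W))^2&\le C_1(\delta^2/K+\delta^3),\label{teach}\\
\E(a-f_0(W))^2&\le D_\infty+C\delta^2/K,\label{true}
\end{align}
where $C_1$ depends only on $R$.
\end{lemma}

We also need the law of a sum over $n'=t'N$ fresh examples. Condition on the teachers and the past. Let $\mathcal V$ be a subspace of bounded dimension that contains the teachers. Let $\bm F$ be a bounded vector of fixed length that depends only on $g$ and the component of $\bm x$ in $\mathcal V$. Then
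\begin{equation}
\frac1{n'}\sum\bm x\bm F^T=\E[\bm x\bm F^T]+\frac1{\sqrt{t'N}}\,\Gamma\,\E[\bm F\bm F^T]^{1/2}+o_P(1),\label{fresh}
\end{equation}
with a standard Gaussian matrix $\Gamma$ independent of the teachers and the past. Indeed, the component of the left side in $\mathcal V$ is within $O(n'^{-1/2})$ of its mean. Given all the $\bm F$, the orthogonal component is exactly Gaussian, with covariance $n'^{-2}\sum\bm F\bm F^T$ in each direction.

\subsection{Separation of the ensemble teachers}

The first stage combines the mirrored covariance matrix of Sun et al.\cite{SIM} with the method of third moments\cite{Anand}. We keep track of the dependence on $K$ and of the law of the error.

\begin{lemma}\label{sep}
For $0<\delta\le1$, a $\delta$-copy can be computed in one pass over $CK^2\delta^{-4}N$ examples.
\end{lemma}

\begin{pf}
We apply a uniformly random orthogonal matrix to the inputs of this stage and undo it at the end. This makes the stage isotropic, however ties are broken.

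\emph{Step 1.} From $N$ examples, compute the unit vector $\bm d$ along $\sum g\bm x$. We have $\E[\sgn(\bm b_k\cdot\bm x)\bm x]=\sqrt{2/\pi}\,\bm b_k/\|\bm b_k\|$. Equation~(\ref{fresh}) then gives $\bm b_k\cdot\bm d\to Q/\sqrt{Q+\pi/2}$, which lies in $[c,0.7]$.

\emph{Step 2.} Put $P=I-\bm d\bm d^T$. From $t_2N$ further examples, compute
\begin{equation}
\hat M=-\frac1{t_2N}\sum g\,\sgn(\bm d\cdot\bm x)\,(P\bm x\bm x^TP-P).
\end{equation}
Write $\bm b_k/\|\bm b_k\|=\rho_k\bm d+\sigma_k\bm e_k$ with a unit vector $\bm e_k\perp\bm d$ and $\sigma_k>0$. For independent standard Gaussian $u$ and $z$, and $\rho^2+\sigma^2=1$,
\[
\E[\sgn(\rho u+\sigma z)\sgn(u)(z^2-1)]=-\frac{2\rho}{\sigma}\E\Big[|u|\varphi\Big(\frac{\rho u}\sigma\Big)\Big]=-\frac2\pi\rho\sigma .
\]
Thus the conditional mean of $\hat M$ has rank at most $K$ and satisfies
\begin{equation}
M=\frac2{\pi K}\sum_k\rho_k\sigma_k\bm e_k\bm e_k^T\succeq\frac cK\,Pbb^TP.
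\end{equation}
This and the following inequalities hold with probability tending to one.

For a unit vector $\bm v$, the summands of $\bm v^T\hat M\bm v$ have subexponential norm bounded by an absolute constant. Bernstein's inequality and a $1/4$-net with at most $9^N$ points\cite{Ver} give $\|\hat M-M\|\le C/\sqrt{t_2}$ for $t_2\ge C$.

Let $\mathcal U$ be the span of $\bm d$ and the $K$ leading eigenvectors of $\hat M$ in $\bm d^\perp$. Let $P_{\mathcal U}$ be the projection onto it. For a unit vector $\bm v\perp\mathcal U$, Weyl's inequality gives $\bm v^T\hat M\bm v\le\|\hat M-M\|$, so $\bm v^TM\bm v\le C/\sqrt{t_2}$. Choosing $t_2=CK^2\delta^{-4}$, we obtain
\begin{equation}
b^T(I-P_{\mathcal U})b\preceq\gamma^2I,\qquad\gamma^2=(1-q)\delta^2/4.\label{span}
\end{equation}

\emph{Step 3.} Let $\bm z\in\mathbb R^{K+1}$ be the coordinates of $P_{\mathcal U}\bm x$ in an orthonormal basis. From $N$ further examples, average the tensor
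\[
-K\sqrt{\pi/2}\;g\,(z_iz_jz_l-z_i\delta_{jl}-z_j\delta_{il}-z_l\delta_{ij}).
\]
Since $\E[\sgn(z)(z^3-3z)]=-\sqrt{2/\pi}$, the result is $\sum_k\bm p_k^{\otimes3}+o_P(1)$, where $\bm p_k=P_{\mathcal U}\bm b_k$. Fit it in least squares by $\sum_k\hat{\bm p}_k^{\otimes3}$ with $\hat{\bm p}_k\in\mathcal U$ and $\|\hat{\bm p}_k\|\le2$.

Let $p$ and $\hat p$ be the matrices with these columns. By eq.~(\ref{span}), $p^Tp\succeq G-\gamma^2I-o_P(1)$, so the smallest singular value of $p$ stays away from zero. A sum of the cubes of $K$ linearly independent vectors has no other representation by $K$ cubes, apart from their order\cite{Kru}. By compactness, $\hat p=p+o_P(1)$ after a relabeling of the teachers.

\emph{Step 4.} Put
\[
w=\hat p(\hat p^T\hat p)^{-1}G,\qquad\Sigma=w^Tw-G.
\]
Because $b^Tp=p^Tp$, we have $b^Tw=G+o_P(1)$. Hence $w=b+w_\perp+o_P(1)$, where $w_\perp$ is the component of $w$ orthogonal to the teachers, and $w_\perp^Tw_\perp=\Sigma+o_P(1)$. Up to $o_P(1)$,
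\[
\Sigma\preceq G(G-\gamma^2I)^{-1}G-G=\gamma^2G(G-\gamma^2I)^{-1}\preceq\frac{\delta^2}3I .
\]
Draw a standard Gaussian matrix $\Gamma'$ and output $W=\sqrt Nw+\Gamma'(\delta^2I-\Sigma)^{1/2}$.

Given the teachers, isotropy implies that $w_\perp=O(w_\perp^Tw_\perp)^{1/2}$, where $O$ is a uniformly random orthonormal frame orthogonal to them. This frame is independent of $w_\perp^Tw_\perp$ and of $w-w_\perp$, and the latter determines the relabeling. Orthonormalizing the projection of an independent Gaussian matrix $\Gamma''$ realizes the frame as $O=\Gamma''/\sqrt N+o_P(1)$. The two Gaussian noise terms in $W$ then have total covariance $\delta^2I$, up to $o_P(1)$. Thus $W$ is a $\delta$-copy.
\end{pf}

\subsection{Refinement near the decision boundaries}

The mean label jumps across the decision boundary of each teacher. The second stage exploits these jumps by Hebbian learning in a narrow window around each estimated boundary. Localization of this kind is known for a single teacher\cite{KC,ABL}. The alternation of a linear step with coordinatewise posterior means is taken from message passing\cite{DMM}. The additional difficulty here is that the other $K-1$ teachers bias each window.

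\begin{lemma}\label{ref}
There is $\delta_0\in(0,1]$, depending only on $R$, with the following property. For $\delta\le\delta_0$, a $\delta$-copy can be turned into a $(\delta/2)$-copy in one pass over $t'N$ examples, where
\begin{equation}
t'\le C\big(K^{3/2}\delta^{-1}+K^2\delta^{-1/2}\big).
\end{equation}
\end{lemma}

\begin{pf}
Apply $f_k$ to each row of $W$ and divide by $\sqrt N$. Call the resulting vector $\bm w_k$, and let $w$ have these columns. Put $h^2=C_1(\delta^2/K+\delta^3)$. By taking $\delta_0$ small, we make $h$ as small as required below, uniformly in $K$.

Let $E_{kl}=\E[(B_k-f_k)(B_l-f_l)]$. Equation~(\ref{teach}) gives $|E_{kl}|\le h^2$. Since the $f_k$ are posterior means,
\begin{equation}
\bm w_k\cdot\bm b_l\to G_{kl}-E_{kl},\qquad\bm w_k\cdot\bm w_l\to G_{kl}-E_{kl}.\label{order}
\end{equation}
These order parameters are known functions of $(R,K,\delta)$. They are invariant under permutations of the teachers.

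Put $u_k=\bm w_k\cdot\bm x$ and $v_l=\bm b_l\cdot\bm x$. The learning equation is
\begin{equation}
\bm Y_k(m+1)=\bm Y_k(m)+\frac1{t'N}\,g(m)\,\psi(u_k(m))\,\bm x(m),\qquad\psi(u)=e^{-u^2/2h^2},\label{learn}
\end{equation}
with $\bm Y_k(0)=0$. Gaussian integration by parts gives, in the limit,
\[
\E[\sgn(v_l)\psi(u_k)\bm x]=\sqrt{2/\pi}\,\E[\psi(u_k)|v_l=0]\,\bm b_l+\E[\sgn(v_l)\psi'(u_k)]\,\bm w_k .
\]
Hence, by eq.~(\ref{fresh}),
\begin{equation}
Y=bL+\lambda w+(t'N)^{-1/2}\Gamma V^{1/2}+o_P(1).\label{Y}
\end{equation}
Here, $\lambda=K^{-1}\sum_l\E[\sgn(v_l)\psi'(u_k)]$ is independent of $k$, $V_{kl}=\E[\psi(u_k)\psi(u_l)]$, and
\begin{equation}
L_{kl}=\frac1K\sqrt{\frac2\pi}\frac h{\sqrt{h^2+\tau_{kl}^2}},\qquad
\tau_{kl}^2=1-E_{kk}-(G_{kl}-E_{kl})^2 .
\end{equation}
The student can compute $\lambda$, $L$, and $V$ from eq.~(\ref{order}).

We have $\tau_{kk}^2=E_{kk}(1-E_{kk})\le h^2$, and $(1-q^2)/2\le\tau_{kl}^2\le1$ for $k\ne l$. Thus
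\[
KL_{kk}\ge\pi^{-1/2},\qquad\pi^{-1/2}h\le KL_{kl}\le Ch\quad(k\ne l).
\]
The density of $u_k$ and the joint density of $(u_k,u_l)$ are bounded by $C$. Thus $V_{kk}\le Ch$ and $0\le V_{kl}\le Ch^2$ for $k\neq l$.

By permutation symmetry, $L$ and $V$ are both scalar on $\bm 1^\perp$ and on the line through $\bm 1$. On $\bm 1^\perp$, their eigenvalues are at least $c/K$ and at most $Ch$, respectively. On $\bm 1$, they are at least $c(1+Kh)/K$ and at most $Ch(1+Kh)$. Consequently,
\begin{equation}
L^{-1}VL^{-1}\preceq CK^2h\,I.
\end{equation}

By eq.~(\ref{Y}), the matrix $\sqrt N(Y-\lambda w)L^{-1}$ is $B$ plus Gaussian noise with row covariance $L^{-1}VL^{-1}/t'$, up to a term $\sqrt N\,o_P(1)$. For $t'=CK^2h/\delta^2$, this covariance is at most $(\delta^2/4)I$. Adding independent noise to make it exactly $(\delta^2/4)I$ gives a $(\delta/2)$-copy. The bound on $t'$ follows from $h\le C(\delta K^{-1/2}+\delta^{3/2})$.
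\end{pf}

The proposed rule is now as follows. It computes a $\delta_0$-copy by Lemma~\ref{sep} and halves the noise repeatedly by Lemma~\ref{ref}. From the last copy, with rows $W_i$, it outputs the simple perceptron
\begin{equation}
J_i=f_0(W_i).\label{out}
\end{equation}
The functions $f_0,\dots,f_K$ act coordinatewise, so Proposition~\ref{iso} does not apply. The first stage stores and diagonalizes an $N\times N$ matrix, and it solves a fitting problem whose size is independent of $N$. Later stages need $O(KN)$ memory and $O(KN)$ operations per example.

\section{Results}

We first give the learning curve of the proposed rule.

\begin{theorem}\label{upper}
For every $K\ge2$ and $t\ge CK^2$, the direction cosine $R_J$ of the proposed rule converges in probability, and
\begin{equation}
D\le D_\infty+C\Big(\frac{K^2}{t^2}+\frac{K^7}{t^4}\Big).\label{main}
\end{equation}
\end{theorem}

\begin{pf}
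Put $\delta_j=2^{-j}\delta_0$. The times in Lemma~\ref{ref} grow geometrically with $j$. Including the first stage, a $\delta_j$-copy is therefore available by time
\[
C_2\big(K^{3/2}\delta_j^{-1}+K^2\delta_j^{-1/2}\big),
\]
where $C_2$ depends only on $R$. For $t\ge CK^2$, this time is at most $t$ when $j=0$. Take the largest $j$ for which it is at most $t$. The condition fails for $j+1$, so
\[
\delta_j\le C\big(K^{3/2}/t+K^4/t^2\big).
\]
For the output (\ref{out}), $\E[af_0]=\E f_0^2$ gives $R_J\to(\E f_0^2)^{1/2}$ and $D=\E(a-f_0)^2$. Equation~(\ref{true}) completes the proof.
\end{pf}

Next, we give two lower bounds. They allow unlimited memory and computation, and they are proved in Appendices B and C.

\begin{theorem}\label{late}
For every $K\ge2$ and $t\ge1$, every student satisfies
\begin{equation}
D\ge D_\infty+c\min\Big\{\frac1t,\frac{K^2}{t^2}\Big\}.
\end{equation}
\end{theorem}

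\begin{theorem}\label{plateau}
Let $D_{\rm C}=\mmse(a\,|\,K^{-1}\sum_kB_k)$ be the single-site error given the exact centroid. If $t<(1-q)^2(K-1)^2/64$, then every student satisfies $D\ge D_{\rm C}$. Moreover, $D_{\rm C}/D_{\rm H}\to1$ as $K\to\infty$.
\end{theorem}

These theorems have three consequences.

First, the optimal residual error is exactly $D_\infty$, and the proposed rule attains it. The residual generalization error is $\pi^{-1}\arcsin\sqrt{D_\infty}$, in place of $\pi^{-1}\arcsin\sqrt{D_{\rm H}}$. For $R=0.8$, the closed forms (\ref{DH}) and (\ref{Dinf}) give a reduction from $0.083$ to $0.025$ at $K=8$, and from $0.053$ to $0.001$ at $K=20$.

Second, for $t\ge\max\{CK^2,K^{5/2}\}$, the proposed rule and the best possible student both satisfy
\begin{equation}
D-D_\infty\asymp K^2/t^2 .
\end{equation}
The Hebbian rule approaches its own, higher limit only as $1/t$.

Third, for large $K$, the Hebbian rule is asymptotically optimal in the range $K\ll t<(1-q)^2(K-1)^2/64$. At $t=CK^2$ with $C$ large, eq.~(\ref{main}) already gives $D\le D_{\rm H}/2$. Thus the least time needed to halve the Hebbian limit is of order $K^2$. This plateau resembles the unspecialized phase of a committee machine\cite{Aubin}.

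Finally, the optimal residual error can be attained for other ensembles as well. These include exchangeable correlated signs, for which $q$ may differ from $R_B^2$, as in the numerical examples of ref.~\citen{HM}.

\begin{corollary}\label{cor}
Let the rows $(A_i,B_{1i},\dots,B_{Ki})$ be independent samples of a known law that is symmetric in the ensemble teachers. Suppose that $\E a^2=\E B_k^2=1$ and $\E B_kB_l=q\in(0,1)$ for $k\ne l$. Then every student has $D\ge\mmse(a|B_1,\dots,B_K)$, and one-pass students attain this value as $t\to\infty$.
\end{corollary}

\begin{pf}
The lower bound follows from eq.~(\ref{basic}). Lemma~\ref{sep} uses only $b^Tb\to G$, so it holds with constants depending on $q$. Approximate $\E[a|B_1,\dots,B_K]$ in $L^2$ by a bounded continuous function, apply this function to the rows of a $\delta$-copy, and let $\delta\to0$.
\end{pf}

In particular, the best linear combination of the teachers is optimal precisely when the single-site posterior mean is linear. This is the case for a jointly Gaussian ensemble. The exponential gain found above comes from the sign-flip ensemble of refs.~\citen{UMO,HM}.

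\section{Conclusion}

We have shown that the Hebbian limit of ensemble teacher learning results from the isotropy of the learning rule, and that no choice of margin can remove it. A one-pass rule that separates the teachers and then combines them coordinatewise reaches the Bayes-optimal residual error, which is exponentially small in $K$. The time at which this rule leaves the Hebbian plateau and its late-time rate of convergence are both optimal up to constants.

Our upper and lower bounds do not match in the window $K^2\ll t\ll K^{5/2}$, and we do not claim that the term $K^7/t^4$ is optimal. We have also not determined whether the first stage can be carried out with $O(N)$ memory and $O(N)$ examples.

\appendix

\section{Single-site estimates}

Here, we prove Lemma~\ref{scalar}. Posterior means minimize the mean square error, so it suffices to exhibit estimators with the stated errors. Put
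\[
Z=\frac1K\sum_kW_k^2-\delta^2,\qquad\Delta=Z-a^2,\qquad\hat a=\sqrt{Z_+}.
\]
Then
\begin{equation}
\E[\Delta^2|a]=\frac{4a^2\delta^2+2\delta^4}K,\qquad
\big|\hat a-|a|\big|\le\min\Big\{\frac{|\Delta|}{|a|},\sqrt{|\Delta|}\Big\}.\label{Delta}
\end{equation}
Hence $\E[(\hat a-|a|)^2|a]$ is at most $6\delta^2/K$ for $|a|\ge\delta$. It is at most $\sqrt6\,\delta^2$ for $|a|<\delta$, an event of probability at most $\delta$. Given $a$, the signs of $W_k$ and $B_k$ differ with probability $\mathrm H(|a|/\delta)$. Therefore
\[
\E(B_k-\hat a\sgn W_k)^2\le2\E(\hat a-|a|)^2+8\E[a^2\mathrm H(|a|/\delta)]\le C(\delta^2/K+\delta^3),
\]
which proves eq.~(\ref{teach}).

For eq.~(\ref{true}), put $\bar W=K^{-1}\sum_kW_k$ and $T'=\sum_k\sgn W_k$. Define
\[
f=\begin{cases}\bar W/R,&Z<4\delta^2,\\ \hat a\tanh\beta T',&Z\ge4\delta^2.\end{cases}
\]
Since $\E(a-f)^2=D_\infty+\E(a^*-f)^2$, it suffices to show $\E[(a^*-f)^2|a]\le C\delta^2/K$. We bound the contributions of four cases.

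(i) $Z<4\delta^2$ and $|a|\le3\delta$. We have $\E[(\bar W/R-a)^2|a]=((1-q)a^2+\delta^2)/(Kq)$. Also, $\E[(a-a^*)^2|a]=a^2D_\infty\le Ca^2/K$. Both are at most $C\delta^2/K$.

(ii) $Z<4\delta^2$ and $|a|>3\delta$. Here $\bar W^2\le5\delta^2$, so $(a^*-f)^2\le Ca^2$. The event requires $|\Delta|\ge5a^2/9$. By eq.~(\ref{Delta}), its probability is at most $C\delta^2/(Ka^2)$.

(iii) $Z\ge4\delta^2$ and $|a|<\delta$. Here $\Delta\ge3\delta^2$, so $(a^*-f)^2\le2(\Delta+2a^2)\le C\Delta^2/\delta^2$. Equation~(\ref{Delta}) gives the bound.

(iv) $Z\ge4\delta^2$ and $|a|\ge\delta$. Replacing $\hat a$ by $|a|$ costs at most $C\delta^2/K$. It remains to bound $a^2\E[(\tanh\beta T-\tanh\beta T')^2|a]$, and by symmetry we take $a>0$.

The noise reverses each sign independently with probability $p=\mathrm H(a/\delta)<1/4$. Thus $\sgn B_k$ and $\sgn W_k$ both have mean at least $R/2$. With $\mu=\operatorname{artanh}(R/2)$, the means of $e^{-\mu\sgn B_k}$ and $e^{-\mu\sgn W_k}$ are at most $\sqrt{1-q/4}$. Since $0<1-\tanh\beta T\le2\min\{1,e^{-\mu T}\}$,
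\[
(\tanh\beta T-\tanh\beta T')^2\le4\,(e^{-\mu T}+e^{-\mu T'})\sum_k\mathbb I[\sgn W_k\ne\sgn B_k].
\]
By independence over $k$, the mean of the right side is at most $8Kpe^\mu(1-q/4)^{(K-1)/2}\le Cp/K$. Finally, $a^2p\le\delta^2$. This completes the proof.

\section{Lower bound at late times}

Here, we prove Theorem~\ref{late}. For a small $\theta>0$, write $\bm A=\bm A^0+\theta\bm\xi$. The two vectors are independent and Gaussian, with variances $1-\theta^2$ for $A_i^0$ and $1$ for $\xi_i$. We give the student the side information $\Omega$, consisting of $\bm A^0$ and all the signs $s_{ki}$.

Given $(\bm\xi,\Omega)$, the examples are independent and identically distributed. The mutual information therefore satisfies
\begin{equation}
I(\bm\xi;\DD|\Omega)\le nI(\bm\xi;g|\bm x,\Omega)=n\{i(\theta)+o(1)\}.\label{single}
\end{equation}
To define $i(\theta)$, let $\bm u(r)$ be a $K$-dimensional Brownian motion with covariance $G$, evaluated at time $1-r^2$. Put
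\[
\alpha_k=\frac{u_k(r)}r,\qquad p_r=\frac1K\sum_k\Phi(\alpha_k),
\]
and let $p_0$ be the fraction of positive $u_k(0)$. By the central limit theorem, $\Pr(g=1|\bm x,\Omega)$ converges in law to $p_\theta$, and $\Pr(g=1|\bm x,\Omega,\bm\xi)$ converges in law to $p_0$. Thus $i(\theta)=\E\mathcal H(p_\theta)-\E\mathcal H(p_0)$, where $\mathcal H$ is the binary entropy.

We first show that, for $\theta\le c$,
\begin{equation}
i(\theta)\le C(\theta/K+\theta^2).\label{info}
\end{equation}
The process $p_r$ is a bounded martingale as $r$ decreases, and $\mathcal H''(p)=-1/p-1/(1-p)$. It\^o's formula, the bound $G_{kl}\le1$, and the symmetry $\bm u\to-\bm u$ give
\begin{equation}
i(\theta)\le2\int_0^\theta\frac{dr}r\,\E\frac{(\sum_k\varphi(\alpha_k))^2}{K\sum_k\Phi(\alpha_k)}.\label{ito}
\end{equation}

For fixed $r$, write $u_k=m+\sigma z_k$, where $m=\sqrt{1-r^2}\,Ry$ and $\sigma^2=(1-r^2)(1-q)$. The variables $y,z_1,\dots,z_K$ are independent and standard Gaussian. Given $y$, the $\alpha_k$ are independent. Put
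\[
P=\E[\Phi(\alpha_1)|y]=\Phi\Big(\frac m{\sqrt{\sigma^2+r^2}}\Big),\qquad\Lambda=\E[e^{-\alpha_1^2/5}|y].
\]

If $X$ is a sum of $j$ independent variables in $[0,1]$ with mean $P$, then $\E(1+X)^{-1}\le1/((j+1)P)$. Indeed, convexity reduces this to the binomial case, where the mean is $(1-(1-P)^{j+1})/((j+1)P)$.

Abbreviate $\Phi_k=\Phi(\alpha_k)$ and expand the square in eq.~(\ref{ito}). In the diagonal terms, use $\Phi_1+X\ge\Phi_1(1+X)$, where $X$ is the sum of the remaining $\Phi_k$. In the other terms, use $\Phi_1+\Phi_2+X\ge\sqrt{\Phi_1\Phi_2}\,(1+X)$. Both $\varphi^2/\Phi$ and $\varphi/\sqrt\Phi$ are at most $Ce^{-\alpha^2/5}$. The expectation in eq.~(\ref{ito}) is therefore at most
\begin{equation}
C\,\E\Big[\frac\Lambda{KP}+\frac{\Lambda^2}P\Big].\label{LP}
\end{equation}
Gaussian integration and the standard lower bound on a Gaussian tail give
\[
\Lambda\le Cr\exp\Big(-\frac{m^2}{2\sigma^2+5r^2}\Big),\qquad
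\frac1P\le C(1+|y|)\exp\Big(\frac{m^2}{2\sigma^2+2r^2}\Big).
\]
Thus $\Lambda\le Cr$ and $\Lambda/P\le Cr(1+|y|)e^{Cr^2y^2}$. For $r\le c$, expression (\ref{LP}) is at most $C(r/K+r^2)$. This proves eq.~(\ref{info}).

Now let $d_i=\E[\operatorname{Var}(\xi_i|\DD,\Omega)|\Omega]\le1$. The $\xi_i$ are independent standard Gaussian variables given $\Omega$. The Gaussian rate--distortion bound gives
\[
I(\bm\xi;\DD|\Omega)\ge\frac12\sum_i\E\log\frac1{d_i}\ge\frac12\sum_i\E(1-d_i).
\]
By eq.~(\ref{astar}), $A_i^*=(A_i^0+\theta\xi_i)\tanh\beta S_i$, and $S_i=\sum_ks_{ki}$ is determined by $\Omega$. Also, $\E\tanh^2\beta S=1-D_\infty\ge1-D_{\rm H}\ge q$. With eq.~(\ref{single}), this gives
\[
\mmse(\bm A^*|\DD)\ge\frac{\theta^2}N\sum_i\E[d_i\tanh^2\beta S_i]\ge\theta^2\{q-2t\,i(\theta)-o(1)\}.
\]
Take $\theta=c\min\{t^{-1/2},K/t\}$ with $c$ small. Equation~(\ref{info}) then gives $2t\,i(\theta)\le q/2$. The theorem follows from eqs.~(\ref{basic}) and (\ref{pyth}).

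\section{Lower bound on the Hebbian plateau}

Here, we prove Theorem~\ref{plateau}. Put $\bar{\bm B}=K^{-1}\sum_k\bm B_k$. The main step is to show that, in the stated range of $t$,
\begin{equation}
I(\bm A;\DD|\bar{\bm B})=o(N).\label{noinfo}
\end{equation}
We use the conditional second moment method, as developed for spiked matrices\cite{Banks,Perry}.

\emph{Conditioning.} Define $\bm\zeta_i\in\mathbb R^K$ by $\zeta_{ki}=s_{ki}-S_i/K$. Given $(\bm A,\bar{\bm B})$, the $S_i$ are known. The sign patterns at different sites are then independent, each uniform among the patterns with the prescribed sum.

Let $\mathcal E$ be the event that every entry of $b^Tb-G$ is at most $N^{-1/4}$ in absolute value and that $N^{-1}\sum_iA_i^4\bm\zeta_i\bm\zeta_i^T\preceq4I$. Since $\E[A_i^4\bm\zeta_i\bm\zeta_i^T]\preceq3I$, we have $\Pr(\mathcal E)\to1$. The labels carry at most $n\log2$ nats, so
\begin{equation}
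I(\bm A;\DD|\bar{\bm B})\le\log2+\Pr(\mathcal E^c)\,n\log2+I(\bm A;\DD|\bar{\bm B},\mathcal E).\label{chain}
\end{equation}

\emph{Reference law.} Put $\rho=\sqrt Q$, $\sigma=\sqrt{1-Q}$, and $u=\bar{\bm B}\cdot\bm x/\|\bar{\bm B}\|$. In the reference law, the inputs are standard Gaussian and the label has mean $F_0=2\Phi(\rho u/\sigma)-1$. In the true law, it has mean $F_B=K^{-1}\sum_k\sgn(\bm B_k\cdot\bm x)$.

Mutual information is at most the mean relative entropy to a reference law. Relative entropy is at most the logarithm of the second moment of the likelihood ratio. Therefore
\begin{equation}
I(\bm A;\DD|\bar{\bm B},\mathcal E)\le\E\big[\log\E_{B,B'}(1+\Xi)^n\,\big|\,\mathcal E\big],\qquad
\Xi=\E_{\bm x}\frac{(F_B-F_0)(F_{B'}-F_0)}{1-F_0^2}.\label{second}
\end{equation}
Here, $B$ and $B'$ are independent samples given $(\bm A,\bar{\bm B},\mathcal E)$.

\emph{Bound on $\Xi$.} Write $\bm B_k\cdot\bm x/\|\bm B_k\|=\rho_ku+\sigma_k\bm e_k\cdot\bm x$ with a unit vector $\bm e_k\perp\bar{\bm B}$ and $\sigma_k>0$. Uniformly on $\mathcal E$, we have $(\rho_k,\sigma_k)\to(\rho,\sigma)$ and $\bm e_k=(\bm B_k-\bar{\bm B})/(\sigma\sqrt N)+o(1)$.

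Replacing $(\rho_k,\sigma_k)$ by $(\rho,\sigma)$ changes $F_B$ by $o(1)$ in the $L^2$ norm with weight $(1-F_0^2)^{-1}$. To see this, note that the weighted squared change of the $k$th sign has conditional mean
\[
\frac{|\Phi(\rho_ku/\sigma_k)-\Phi(\rho u/\sigma)|}{\Phi(\rho u/\sigma)\Phi(-\rho u/\sigma)}
\]
given $u$. This tends to zero and is eventually bounded by a fixed multiple of $(1+|u|)e^{u^2/4}$, so dominated convergence applies.

For fixed $u$, expand $\sgn(\rho u+\sigma z)-F_0$ in orthonormal Hermite polynomials of $z$. The squared coefficients sum to $1-F_0^2$. Hence
\[
\Xi=\frac1{K^2}\sum_{k,l}\sum_{j\ge1}\omega_j(\bm e_k\cdot\bm e_l')^j+o(1),\qquad\omega_j\ge0,\quad\sum_{j\ge1}\omega_j=1.
\]
The term $j=1$ is $o(1)$ because $\sum_k\bm e_k=o(1)$. Uniformly for $B,B'\in\mathcal E$, it follows that
\begin{equation}
\Xi\le\frac{\|Z\|_F^2}{K^2\sigma^4}+o(1),\qquad Z=\frac1N\sum_iA_i^2\bm\zeta_i\bm\zeta_i'^T.\label{Xi}
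\end{equation}

\emph{Exponential moment.} We claim that $\E[e^{\bm\lambda\cdot\bm\zeta_i}|S_i]\le e^{4\|\bm\lambda\|^2}$ for every $\bm\lambda$. By Jensen's inequality, we may replace $\bm\zeta_i$ by the difference of two independent uniform patterns with sum $S_i$. Match the positive entries of this difference with its negative entries uniformly at random. Given the unordered pairs $\{k,l\}$, their orientations are independent and uniform. The mean is then $\prod\cosh2(\lambda_k-\lambda_l)\le e^{4\|\bm\lambda\|^2}$, which proves the claim.

Fix $B'\in\mathcal E$ and draw $B$ given only $(\bm A,\bar{\bm B})$. For every $K\times K$ matrix $\Lambda$,
\[
\E_Be^{\operatorname{tr}\Lambda^TZ}\le\exp\Big(\frac4{N^2}\sum_iA_i^4\|\Lambda\bm\zeta_i'\|^2\Big)\le e^{16\|\Lambda\|_F^2/N}.
\]
We have $K^2\sigma^4=(1-q)^2(K-1)^2$. Averaging over $\Lambda$ with independent Gaussian entries of variance $2n/(K^2\sigma^4)$ gives
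\[
\E_B\exp\Big(\frac{n\|Z\|_F^2}{K^2\sigma^4}\Big)\le\Big(1-\frac{64t}{(1-q)^2(K-1)^2}\Big)^{-K^2/2},
\]
which is bounded in $N$.

Restoring the conditioning of $B$ on $\mathcal E$ costs a factor of at most $1/\Pr(\mathcal E|\bm A,\bar{\bm B})$. Given $\mathcal E$, the logarithm of this factor has mean at most $1/(e\Pr(\mathcal E))$. Equations~(\ref{chain})--(\ref{Xi}) now prove eq.~(\ref{noinfo}).

\emph{From information to error.} The $A_i$ are independent given $\bar{\bm B}$, so $\sum_iI(A_i;\DD|\bar{\bm B})=o(N)$. Truncating $A_i$ at a level $L$ and applying Pinsker's inequality gives
\[
D_{\rm C}-\mmse(\bm A|\DD,\bar{\bm B})\le\frac{4L^2}N\sum_iI(A_i;\DD|\bar{\bm B})+2\E[a^2;|a|>L].
\]
Let $N\to\infty$ and then $L\to\infty$. Equation~(\ref{basic}) yields $D\ge D_{\rm C}$.

\emph{Large $K$.} The best linear estimate shows that $D_{\rm C}\le D_{\rm H}$. The single-site centroid is $y=am$ with $m=S/K$, so
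\[
D_{\rm C}\ge\int dy\,\min_\alpha\sum_{m\ne0}\Pr(m)\frac{\varphi(y/m)}{|m|}\Big(\frac ym-\alpha\Big)^2 .
\]
Restrict the sum to $\sqrt K|m-R|\le L$. The variable $\sqrt K(m-R)$ converges in law to a centered Gaussian $\chi$ of variance $1-q$. For fixed $y$, the restricted integrand multiplied by $K$ thus tends to $\varphi(y/R)\,y^2R^{-5}\,\E[\chi^2;|\chi|\le L]$. Fatou's lemma, followed by $L\to\infty$, gives
\[
\liminf_{K\to\infty}KD_{\rm C}\ge\frac{1-q}q=\lim_{K\to\infty}KD_{\rm H}.
\]
This completes the proof.

\end{document}
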